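\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{df}{Definition}
\newenvironment{Proof}[1][Proof]
{\par\smallskip\noindent{\bf #1.}\quad}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{The Holt-Klee condition for Euclidean oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fukuda, Moriyama and Okamoto asked whether every oriented matroid (OM) is HK,
i.e.\ whether the digraph of a $d$-dimensional OM program has $d$ internally
disjoint directed paths from the source to the sink. Morris proved this for
$d\le4$. We prove it in every dimension for all programs whose digraph has no
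directed cycle. In particular, every Euclidean OM is HK. More generally, a
separating set of fewer than $d$ vertices must have two vertices in one strong
component. We also give the sharp form of the theorem of Fukuda, Moriyama and
Okamoto on the dual property HK*. In rank $r\ge4$ on $n\ge2r-1$ elements, the
least number of disjoint paths in a shelling digraph is exactly
$\max\{2,3r-2-n\}$, and non-HK* OMs exist exactly when $r\ge4$ and $n\ge r+4$.
Whether all non-Euclidean OMs of rank at least six are HK remains open.
\end{abstract}

\section{Introduction}

Let $P$ be a $d$-polytope whose edges are directed by a generic linear function.
The resulting digraph has a unique source $s$ and a unique sink $t$. Write
$\kappa$ for the maximum number of internally disjoint dipaths from $s$ to $t$.
Holt and Klee~\cite{HK} proved that $\kappa\ge d$, and this inequality is called
the \emph{Holt-Klee condition}. Their proof passes a hyperplane through
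prescribed vertices, an operation which may be impossible in an oriented matroid.

Our objective is to understand how much of this theorem survives without
coordinates. Fukuda, Moriyama and Okamoto~\cite{FMO} formulated the problem in
two ways, which we now recall. We follow~\cite{om} for oriented matroids.

First, let $\pi=(M,g,f)$ be an oriented matroid program on $E$, with infinity $g$
and objective $f$. Its \emph{feasible region} consists of the covectors $X$ of
$M\setminus f$ with $X_g=+$ and $X\ge0$. The program is \emph{proper} if this
region is bounded and full dimensional, and $f$ orients each of its edges. The
oriented graph of the region is the \emph{OMP digraph} $G_\pi^+$. Every face has
a unique source and a unique sink, but there may be directed cycles.

\begin{df}
A proper program $\pi=(M,g,f)$ is \emph{HK} if $\kappa(G_\pi^+)\ge r(M)-1$.
An oriented matroid is \emph{HK} if all proper programs on all reorientations of
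its minors are HK.
\end{df}

Second, let $T$ be a coline of $M$. The \emph{coline fixation} $\omega=(M,T)$ is
\emph{proper} if $M/T$ is acyclic and uniform, and every element of
$E\setminus T$ is a vertex of the matroid polytope $M\setminus T$. The rank-two
contraction $M/T$ then orders $E\setminus T$ linearly, up to reversal. Directing
the graph of the matroid polytope by this order gives the \emph{shelling digraph}
$SG_\omega$. It has no directed cycle, and again every face has a unique source
and a unique sink.

\begin{df}
A proper coline fixation $\omega=(M,T)$ is \emph{HK*} if $\kappa(SG_\omega)$ is at
least the dimension $r(M\setminus T)-1$ of the matroid polytope. An oriented
matroid is \emph{HK*} if all proper coline fixations on all reorientations of its
minors are HK*.
\end{df}

The main theorem of~\cite{FMO} gives non-HK* oriented matroids of rank $r$ on $n$
elements for all $r\ge4$ and $n\ge2r$. The same paper verifies by computer that all
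oriented matroids of rank $4$ on $8$ elements are HK, and asks whether every
oriented matroid is HK. The strongest answer known to us is due to
Morris~\cite{Mor}. He showed that a program is HK whenever a certain extension
problem in $M/\{f,g\}$ can be solved, and deduced the HK property up to rank five.

Our first result holds in every rank and requires no extension. A
\emph{separator} of $G_\pi^+$ is a set of vertices, other than $s$ and $t$, which
meets every dipath from $s$ to $t$.

\begin{thm}\label{thm:sep}
Let $\pi$ be a proper program of rank $d+1$, and let $C$ be a separator of
$G_\pi^+$. If no two vertices of $C$ lie in the same strong component of
$G_\pi^+$, then $|C|\ge d$.
\end{thm}

Recall that a program is \emph{Euclidean} if the oriented graph of its whole
affine arrangement has no directed cycle, and that an oriented matroid is
Euclidean if all its programs are.

\begin{cor}\label{cor:euc}
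Every proper program whose OMP digraph has no directed cycle is HK. In particular,
every Euclidean oriented matroid is HK, and so is every oriented matroid of corank
at most three.
\end{cor}

No simplicity or uniformity is assumed. Corollary~\ref{cor:euc} contains the
theorem of Holt and Klee. It does not contain the theorem of Morris, which allows
cycles in low rank.

Our second result is the sharp form of the main theorem of~\cite{FMO}.

\begin{thm}\label{thm:star}
\begin{enumerate}
\item[(i)] Let $r\ge4$, and consider the proper coline fixations $\omega=(M,T)$
with $|E|=n$ and $r(M)=r(M\setminus T)=r$. If $n\le2r-1$, all of them are HK*.
If $n\ge2r-1$, the minimum of $\kappa(SG_\omega)$ is exactly
\[
\max\{2,\;3r-2-n\}.
\]
\item[(ii)] A non-HK* oriented matroid of rank $r$ on $n$ elements exists if and
only if $r\ge4$ and $n\ge r+4$.
\end{enumerate}
\end{thm}

Thus the two properties behave very differently. A shelling digraph has no
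directed cycle, yet it may have only two disjoint paths in any dimension. An OMP
digraph without directed cycles always has $d$ of them.

\section{Separators of OMP digraphs}

In this section, we prove Theorem~\ref{thm:sep}. The essential idea is to follow
\emph{opposite pairs} of faces. For a real polytope, these are the pairs whose
normal cones contain antipodal vectors after projection along the objective.

The proof has three steps. First, we show that the faces meeting a vertex set with
no outgoing arcs carry no cohomology, when viewed from any non-improving direction
(Lemma~\ref{lem:abs}). Second, we show that the opposite pairs behave like a
$(d-2)$-sphere with a free involution (Lemma~\ref{lem:index}). Third, we sweep
through the strong components. A component disjoint from $C$ leaves the index of
the involution unchanged, and a component with one vertex of $C$ lowers it by at
most one.

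The projected normal cones already appear in~\cite{Mor}. The index count adapts
the classical proof of the Lusternik-Schnirelmann covering theorem; see~\cite{Mat}
for this circle of ideas. The first step is modelled on the non-characteristic
deformation arguments of~\cite{KS}, although no result of that book is used.

\subsection{Faces and directions}

We delete all loops and write $P$ for the feasible region. It is a regular cell
complex homeomorphic to a $d$-ball~\cite[Section 4.3]{om}. Faces are nonempty, and
$P$ itself is a face. Let $Z(F)\subseteq E\setminus\{f,g\}$ be the zero set of a
face $F$. Every face $\Phi$ of positive dimension is the feasible region of the
proper program $(M/Z(\Phi),g,f)$.

A \emph{direction} is a nonzero covector of $M/g$. The directions are the cells of
a $(d-1)$-sphere $\Sigma$. Put
\[
\Sigma_-=\{Y\in\Sigma: Y_f\le0\},\qquad \Sigma_0=\{Y\in\Sigma: Y_f=0\}.
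\]
Then $\Sigma_-$ is a closed ball, and its boundary $\Sigma_0$ is the sphere of
$M/\{f,g\}$. We say that $Y$ \emph{enters} $F$ if $Y$ is positive on $Z(F)$.
We use three basic facts.

\begin{itemize}
\item[(D1)] Prescribe nonzero signs on a nonempty set of elements. The cells of
$\Sigma$ with these signs, if there are any, form the interior of a $(d-1)$-ball.
The closed ball is obtained by also allowing zeros. The same holds in $\Sigma_0$,
with dimension $d-2$.
\item[(D2)] A face $F\ne P$ is entered by a direction with $Y_f=+$ if $F\ne t$, by
one with $Y_f=-$ if $F\ne s$, and by one with $Y_f=0$ if $F\ne s,t$. Every
direction entering $t$ has $Y_f=-$, and every direction entering $s$ has $Y_f=+$.
\item[(D3)] If $Y$ is nonnegative on $Z(F)$, then $F\circ Y$ is a face containing
$F$, with zero set $Z(F)\cap Y^0$.
\end{itemize}

Fact (D1) is the ball property of pseudosphere
arrangements~\cite[Sections 4.3 and 5.1]{om}, and (D3) is the composition axiom.
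For (D2), eliminate $g$ between $P$ and $-v$ to get a direction entering a given
vertex $v$. If $v\ne t$, compose the direction of an arc leaving $v$ with this
direction. The result has $Y_f=+$ and enters every face containing $v$. The case
$Y_f=-$ is symmetric, and eliminating $f$ gives $Y_f=0$. Finally, the vertices of
the positive tope of $(M/g)|Z(t)$ are the edge directions at $t$. They all have
sign $-$ on $f$, so the whole tope does~\cite[Section 7.1]{om}. The same argument
applies to $s$.

All cochains have coefficients in $\Z_2$. A set $S$ of cells of a regular cell
complex is \emph{locally closed} if $x\le y\le z$ and $x,z\in S$ imply $y\in S$.
It then spans a cochain complex $C(S)$, in which $\delta x$ is the sum of the cells
of $S$ covering $x$. Its cohomology $H(S)$ is the compactly supported cohomology of
the union of the open cells in $S$. We call $S$ \emph{trivial} if $H(S)=0$.

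A subset $S'\subseteq S$ is \emph{open} if it is closed upwards in $S$. It spans a
subcomplex with quotient $C(S\setminus S')$. We call the inclusion an
\emph{equivalence} if it induces an isomorphism in cohomology, i.e.\ if
$S\setminus S'$ is trivial. By filtering, $S$ is trivial whenever it has an
order-preserving map to a poset with trivial fibres.

The cohomology of an open ball is one-dimensional and is generated by any top
cell. This has the following consequence. For disjoint sets $I,J$, let
$\Omega(I,J)$ consist of the directions which are positive on $I$ and nonpositive
on $J$. Then
\begin{equation}\label{eq:half}
\Omega(I,J)\text{ is trivial if $I,J\neq\emptyset$ and some direction is positive
on $I\cup J$.}
\end{equation}
Indeed, for $|J|=1$ it is the difference of two nested open balls of the same
dimension. The general case follows by induction from
$\Omega(I,J\cup e)=\Omega(I,J)\setminus\Omega(I\cup e,J)$. The same statement holds
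with $\Sigma_0$ in place of $\Sigma$.

Let $X$ be a locally closed set of faces, or of pairs of faces. Let $X[Y]$ be the
open subset of members entered by $Y$, where entering a pair means entering both
faces. For a locally closed $\Omega\subseteq\Sigma$, consider the locally closed set
\[
\Gamma(X,\Omega)=\{(x,Y):Y\in\Omega,\ x\in X[Y]\}
\]
of product cells. Its two projections give two rules.

\begin{itemize}
\item[(R1)] If every $X[Y]$ with $Y\in\Omega$ is trivial, so is
$\Gamma(X,\Omega)$. Suppose instead that $\Omega$ is contractible as a space, and
that $X[Y]\subseteq X[Y']$ is an equivalence whenever $Y\le Y'$ in $\Omega$. Then
the groups $H(X[Y])$ form a constant coefficient system. Hence, for each locally
closed $\Omega'\subseteq\Omega$, there is a spectral sequence from
$H(\Omega')\otimes H(X[Y])$ to $H(\Gamma(X,\Omega'))$.
\item[(R2)] Suppose that $\Omega$ is open in $\Sigma_0$, and that each fibre of
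$\Gamma(X,\Omega)\to X$ is empty or an open $(d-2)$-ball. Send $(x,Y)$ to $x$ if
$Y$ is a top cell of $\Sigma_0$, and to $0$ otherwise. This cochain map induces an
isomorphism from $H(\Gamma(X,\Omega))$ to $H(\bigcup_{Y\in\Omega}X[Y])$, lowering
degrees by $d-2$. It does so because it induces an isomorphism on each fibre.
\end{itemize}

\subsection{Absorbing sets}

A vertex set $V$ is \emph{absorbing} if no arc leaves it. Let $S(V)$ be the set of
faces containing a vertex of $V$.

We first describe how $Q[Y]$ varies with $Y$, for a locally closed set $Q$ of
faces. If $Y$ vanishes on $Z(\Phi)$, then $\Phi$ has positive dimension, since the
zero set of a vertex spans $M/g$. In this case put
\[
Q_\Phi[Y]=\{F\in Q: F\le\Phi,\ Z(F)\setminus Z(\Phi)\subseteq Y^+\}.
\]
These are the members of $Q$ entered by $Y$ in the program on $\Phi$. For
directions $Y\le Y'$ we have
\begin{equation}\label{eq:wall}
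Q[Y']\setminus Q[Y]=\bigsqcup_{\Phi\ne P,\ Z(\Phi)\subseteq Y^0\cap (Y')^+}Q_\Phi[Y].
\end{equation}
Indeed, if $Y'$ enters $F$, then $Y\ge0$ on $Z(F)$. The sets on the right are the
fibres of the order-preserving map $F\mapsto F\circ Y$ given by (D3).

\begin{lem}\label{lem:abs}
Let $V$ be absorbing. Then $S(V)[Y]$ is trivial for every $Y\in\Sigma_-$. If $V$ is
nonempty, it contains $t$.
\end{lem}

\begin{Proof}
We may assume $V\ne\emptyset$, and we use induction on $d$. For $d=1$ we have
$t\in V$ and $S(V)[Y]=\{t,P\}$, which is trivial.

Let $d\ge2$ and $Q=S(V)$. The vertices of $V$ in a face form an absorbing set of
that face. By induction and~\eqref{eq:wall}, the inclusion $Q[Y]\subseteq Q[Y']$ is
an equivalence whenever $Y\le Y'$ in $\Sigma_-$. As $\Sigma_-$ is a closed ball,
(R1) gives
\[
H(Q[Y])\cong H(\Gamma(Q,\Sigma_-))\qquad\text{for every }Y\in\Sigma_-.
\]

Now project $\Gamma(Q,\Sigma_-)$ to $Q$. The fibre over $F\ne P,t$ is
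$\Omega(Z(F),\{f\})$, which is trivial by (D2) and~\eqref{eq:half}. The fibre over
$P$ is the closed ball $\Sigma_-$, and contributes one generator in total degree
$d$. If $t\in V$, the fibre over $t$ is an open $(d-1)$-ball, and contributes one
generator in total degree $d-1$. Hence either the two generators are both present
and cancel, or the cohomology in degree $d$ is nonzero.

Choose a facet meeting $V$, and by (D2) a direction $Y\in\Sigma_-$ entering it. In
$C(Q[Y])$, the only $d$-cell $P$ is the coboundary of that facet. So the cohomology
in degree $d$ vanishes, and both claims follow.
\end{Proof}

Applying the last claim to a face recovers the known fact that every vertex of the
face reaches its sink by a dipath within the face.

\subsection{Opposite pairs}

From now on let $d\ge3$, and let $\FF$ be the set of faces other than $s$, $t$
and $P$.

\begin{df}
Two faces are \emph{opposite} if no direction in $\Sigma_0$ enters both. For
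$K\subseteq\FF$, let $W(K)$ be the set of opposite pairs in $K\times K$. Put
$W=W(\FF)$.
\end{df}

If $K$ is locally closed, so is $W(K)$. By (D2), no face in $\FF$ is opposite to
itself. Thus the involution $\iota(F,G)=(G,F)$ acts freely on the cells of $W$.

\begin{lem}\label{lem:opp}
Let $Q$ be a locally closed set of faces such that $Q[Y]$ is trivial for all
$Y\in\Sigma_0$.
\begin{enumerate}
\item[(a)] For each $G\in\FF$, the faces in $Q$ not opposite to $G$ form a trivial
set.
\item[(b)] If $Q=K\setminus K'$ for open sets $K'\subseteq K$ of $\FF$, then
$W(K')\subseteq W(K)$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{Proof}
For (a), let $\Omega$ be the set of directions in $\Sigma_0$ entering $G$, and
apply (R1) and (R2). The hypothesis of (R2) holds by (D1).

For (b), the same argument with $\Omega=\Sigma_0$ shows that $Q$ is trivial. With
(a), it follows that the faces in $Q$ opposite to any given $G\in\FF$ form a
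trivial set. Now $W(K)\setminus W(K')$ consists of the open part
$W\cap(K'\times Q)$ and its complement $W\cap(Q\times K)$. Project the first to
$K'$ and the second to $K$. All fibres are trivial.
\end{Proof}

Let $S\subseteq W$ be locally closed and $\iota$-invariant, and write $\bar H(S)$
for the cohomology of the invariant cochains $C(S)^\iota$. The exact sequence
\[
0\longrightarrow C(S)^\iota\longrightarrow C(S)\xrightarrow{\,1+\iota\,}
C(S)^\iota\longrightarrow0
\]
gives the natural Smith sequence
\begin{equation}\label{eq:smith}
\cdots\to\bar H^i(S)\to H^i(S)\to\bar H^i(S)\xrightarrow{\,w\,}\bar H^{i+1}(S)
\to\cdots.
\end{equation}
If $S$ is trivial, then $w$ is bijective, and so $\bar H(S)=0$. Therefore an
equivalence of invariant sets induces an isomorphism on $\bar H$. If
$S=S_1\sqcup\iota S_1$ with $S_1$ open, then the short exact sequence splits and
$w=0$.

\begin{lem}\label{lem:index}
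\begin{enumerate}
\item[(a)] The map $w^{d-2}$ is nonzero on $\bar H(W)$.
\item[(b)] Let $K_s$ be the set of faces in $\FF$ containing $s$. Then
$W(K_s)\subseteq W$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{Proof}
Put $P^\circ=\FF\cup\{P\}$. For $Y\in\Sigma_0$, the set $P^\circ[Y]$ consists of all
faces entered by $Y$. It is trivial by Lemma~\ref{lem:abs}, applied to the set of
all vertices.

(a) By Lemma~\ref{lem:opp}(a), the complement of $W$ in $P^\circ\times\FF$ is
trivial. Hence $H(W)\cong H(P^\circ)\otimes H(\FF)$. The set $P^\circ$ is a closed
ball minus two points, so it has one generator, in degree $1$. The set $\FF$ is a
$(d-1)$-sphere minus two points, so it has two generators, in degrees $1$ and
$d-1$. Thus $H(W)$ is one-dimensional in degrees $2$ and $d$, and zero elsewhere.

By~\eqref{eq:smith}, $\bar H^i(W)=0$ for $i<2$, and $\bar H^2(W)\to H^2(W)$ is an
isomorphism. So $w$ is injective in degree $2$. It is also injective in degrees
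$2<i<d$, where $H^i(W)=0$. This proves (a).

(b) After reorienting $f$, the set $\{s\}$ is absorbing. So $S(\{s\})[Y]$ is trivial
for $Y\in\Sigma_0$, by Lemma~\ref{lem:abs}. Its complement in $P^\circ[Y]$ is
$(\FF\setminus K_s)[Y]$, which is therefore trivial. Apply Lemma~\ref{lem:opp}(b).
\end{Proof}

The faces containing a fixed vertex $c\ne s,t$ include no opposite pair, by (D2).
The next lemma is a cohomological extension of this observation. It allows a
vertex of the separator to lie on directed cycles.

\begin{lem}\label{lem:one}
Let $c\ne s,t$ be a vertex and let $Q\subseteq\FF$ be locally closed. Suppose that
$Q[Y]\subseteq Q[Y']$ is an equivalence whenever $Y\le Y'$ in $\Sigma_-$ and
$Y^+\cap Z(c)=(Y')^+\cap Z(c)$. Then $W(Q)$ is trivial.
\end{lem}

\begin{Proof}
Put $Z=Z(c)$. We partition $\Sigma_-$, and afterwards $\Sigma_0$, by the
order-preserving map $Y\mapsto Y^+\cap Z$.

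In $\Sigma_-$, the part belonging to $I\subseteq Z$ is
$\Omega_I=\Omega(I,(Z\setminus I)\cup\{f\})$. By (D2), some direction $Y^*$ is
positive on $Z\cup\{f\}$. If $Y\in\Omega_I$, then $Y\circ(-Y^*)$ lies in $\Omega_I$
and has no zero on $Z\cup\{f\}$. By (D1), a nonempty $\Omega_I$ therefore lies
between a closed ball and its interior, and is contractible. The part
$\Omega_\emptyset$ is a closed ball, and all other parts are trivial
by~\eqref{eq:half}. Hence (R1) gives
\[
H(\Gamma(Q,\Sigma_-))\cong H(Q[Y])\qquad\text{for }Y\in\Omega_\emptyset.
\]
But every fibre of $\Gamma(Q,\Sigma_-)\to Q$ is trivial, as in the proof of
Lemma~\ref{lem:abs}. So $Q[Y]$ is trivial for all $Y\in\Sigma_-$ which are
nonpositive on $Z$.

Now let $\Omega^0_I=\{Y\in\Sigma_0:Y^+\cap Z=I\}$, and let $X$ be $Q$ or
$Q\times Q$. Some direction in $\Sigma_0$ is positive on $Z$, so as before each
nonempty $\Omega^0_I$ is contractible. For $I\ne Z$, the set $\Gamma(X,\Omega^0_I)$
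is trivial by (R1). Here we use the preceding paragraph if $I=\emptyset$,
and~\eqref{eq:half} otherwise. The remaining part $\Omega^0_Z$ is an open ball. Fix
a top cell $Y_c$ in it. Since $\Omega^0_Z\setminus\{Y_c\}$ is trivial, (R1) shows
that
\[
X[Y_c]\times\{Y_c\}\subseteq\Gamma(X,\Sigma_0)
\]
is an equivalence. Composing with the map in (R2), we find that
$X[Y_c]\subseteq\bigcup_{Y\in\Sigma_0}X[Y]$ is an equivalence.

For $X=Q$ this union is $Q$, and for $X=Q\times Q$ it is
$(Q\times Q)\setminus W(Q)$. Therefore, in
\[
Q[Y_c]\times Q[Y_c]\ \subseteq\ (Q\times Q)\setminus W(Q)\ \subseteq\ Q\times Q,
\]
both the first inclusion and the composite are equivalences. So is the second
inclusion, which is the claim.
\end{Proof}

\subsection{Sweeping the strong components}

\begin{Proof}[Proof of Theorem~\ref{thm:sep}]
For $d=1$ there is no separator. For $d=2$ the digraph consists of two internally
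disjoint dipaths from $s$ to $t$. So let $d\ge3$.

Let $A$ be the set of vertices reachable from $s$ by dipaths avoiding $C$. Then
$t\notin A$, and every arc leaving $A$ ends in $C$. Number the strong components as
$B_0=\{s\},B_1,\dots,B_m=\{t\}$ so that no arc leads to a smaller index. The sets
$U_j=\bigcup_{i\ge j}B_i$ are absorbing. For $j\ge1$ put
\[
K_j=\FF\cap S\bigl((A\cup C)\cap U_j\bigr),
\]
and let $N_j$ be the image of $\bar H(W(K_j))$ in $\bar H(W)$. Every face in $K_s$
contains an out-neighbour of $s$, so $K_s\subseteq K_1$. By
Lemma~\ref{lem:index}(b), we have $N_1=\bar H(W)$.

Fix $1\le j<m$ and put $Q=K_j\setminus K_{j+1}$. We claim that
\begin{equation}\label{eq:claim}
\begin{gathered}
Q_\Phi[Y]\text{ is trivial whenever $\Phi$ contains no vertex of $C\cap B_j$}\\
\text{and $Y\in\Sigma_-$ vanishes on $Z(\Phi)$.}
\end{gathered}
\end{equation}
Let $V_2$ be the set of vertices of $\Phi$ in $U_{j+1}$, and let $V_1$ be $V_2$
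together with the vertices of $\Phi$ in $A\cap B_j$. Both sets are absorbing in
$\Phi$. Suppose that a face $F\le\Phi$ meets both $A\cap B_j$ and $U_{j+1}$. Then
the sink of $F$ lies in $U_{j+1}$, and there is a dipath in $F$ from $A\cap B_j$ to
this sink. Its first vertex outside $B_j$ lies in $(A\cup C)\cap U_{j+1}$. It
follows that the members of $Q$ contained in $\Phi$ are exactly the faces of $\Phi$
which meet $V_1$ but not $V_2$. Now Lemma~\ref{lem:abs}, applied to $V_1$ and $V_2$
in $\Phi$, proves~\eqref{eq:claim}.

Suppose first that $B_j\cap C=\emptyset$. Taking $\Phi=P$ in~\eqref{eq:claim} and
using Lemma~\ref{lem:opp}(b), we obtain $N_{j+1}=N_j$.

Suppose next that $B_j\cap C=\{c\}$. Let $Y\le Y'$ in $\Sigma_-$ have the same
positive part on $Z(c)$. Then no face $\Phi$ occurring in~\eqref{eq:wall} contains
$c$, because $Z(\Phi)$ is a nonempty subset of $Y^0\cap(Y')^+$.
By~\eqref{eq:claim}, Lemma~\ref{lem:one} applies, and $W(Q)$ is trivial. Write
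\[
D=W(K_j)\setminus W(K_{j+1})=W_1\sqcup\iota W_1\sqcup W(Q),
\qquad W_1=W\cap(Q\times K_{j+1}).
\]
The set $W_1$ is open in $D$, and $W_1\sqcup\iota W_1\subseteq D$ is an equivalence.
Hence $w=0$ on $\bar H(D)$. The sequence
\[
\bar H(W(K_{j+1}))\longrightarrow\bar H(W(K_j))\longrightarrow\bar H(D)
\]
is exact and commutes with $w$. Therefore $wN_j\subseteq N_{j+1}$.

Finally, let $B_j$ be the last component meeting $C$. No vertex of $A$ lies in
$U_{j+1}$, since such a vertex would reach $t$ without meeting $C$. Thus
$K_{j+1}=\emptyset$, the set $W(K_j)=W(Q)$ is trivial, and $N_j=0$.

Exactly $|C|-1$ earlier components meet $C$. Consequently $w^{|C|-1}=0$ on
$\bar H(W)$. By Lemma~\ref{lem:index}(a), we conclude that $|C|-1\ge d-1$.
\end{Proof}

One case is not covered by separators. The following observation applies to both
kinds of digraphs.

\begin{lem}\label{lem:edge}
In an OMP digraph or a shelling digraph of dimension $d$, if $s$ and $t$ are
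adjacent, then $\kappa\ge d$.
\end{lem}

\begin{Proof}
The edge $(s,t)$ lies in at least $d-1$ two-dimensional faces, any two of which meet
in this edge only. In each of them, $s$ is the unique source and $t$ the unique
sink, so the rest of the boundary is a dipath from $s$ to $t$. The edge itself is
one more dipath.
\end{Proof}

\begin{Proof}[Proof of Corollary~\ref{cor:euc}]
If there is no directed cycle, all strong components are single vertices. The first
claim then follows from Lemma~\ref{lem:edge} if $s$ and $t$ are adjacent, and from
Theorem~\ref{thm:sep} and Menger's theorem otherwise. The class of Euclidean
oriented matroids is closed under reorientations, minors and duality, and contains
all oriented matroids of rank at most three~\cite[Section 10.5]{om}. This gives the
other claims.
\end{Proof}

\section{Construction of extremal non-HK* oriented matroids}

In this section, we prove Theorem~\ref{thm:star}. We first give a lower bound for
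$\kappa$, and then construct coline fixations attaining it.

\subsection{A lower bound}

\begin{lem}\label{lem:lower}
A shelling digraph of dimension $d\ge2$ with $N$ vertices satisfies
\[
\kappa\ge2\qquad\text{and}\qquad\kappa\ge\min\{d,\;2d+2-N\}.
\]
\end{lem}

\begin{Proof}
By Lemma~\ref{lem:edge}, we may assume that $s$ and $t$ are not adjacent. Each has
at least $d$ neighbours among the other $N-2$ vertices. So they have at least
$2d+2-N$ common neighbours, each of which gives a dipath of length two.

Suppose that a single vertex $c$ is a separator. Since there is no directed cycle,
every vertex lies on a dipath from $s$ to $t$. Hence no arc joins a vertex before
$c$ in the linear order to a vertex after $c$, and $c$ is a cut vertex of the
underlying graph. This is impossible. For $d=2$ the graph is a cycle. For $d\ge3$
the vertex figure at $c$ is connected, so the two-dimensional faces at $c$ join all
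neighbours of $c$ by paths avoiding $c$.
\end{Proof}

\subsection{Construction from pyramids over prisms}

The construction in~\cite{FMO} reverses one edge by a flipping and raises the
dimension by pyramids. We keep the pyramids, and orient a whole family of parallel
edges independently. For $d=p=3$ below, the resulting digraph is the double twist
of~\cite{FGT}.

\begin{lem}\label{lem:prism}
For $d\ge3$ and $2\le p\le d$, there is a proper coline fixation $\omega=(M,T)$ with
$r(M)=r(M\setminus T)=d+1$, $|E|=2d+p-1$ and $\kappa(SG_\omega)\le d-p+2$.
\end{lem}

\begin{Proof}
Let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Put
\[
a_1=0,\qquad a_i=e_i\ \ (2\le i\le p),\qquad b_i=a_i+e_1\ \ (1\le i\le p).
\]
These points are the vertices of a prism over a simplex. Adding the apexes
$e_{p+1},\dots,e_d$ gives a $d$-polytope with $d+p$ vertices. Choose a linear
function $\varphi$ with $\varphi(e_1)=0$ such that
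$\varphi(e_2),\dots,\varphi(e_d)$ are positive and distinct, with $\varphi(e_p)$
the largest. Choose a basis $\tau_1,\dots,\tau_{d-1}$ of $\ker\varphi$ whose sum is
$e_1$.

Let $\chi$ be the chirotope of the vectors $(1,x)$, for the vertices $x$, and the
vectors $(0,\tau_j)$. Let $T$ be the set of the latter. We normalize $\chi$ so that
$\chi(T,x,y)$ is the sign of $\varphi(y)-\varphi(x)$. Each set
$L_i=T\cup\{a_i,b_i\}$ is both a circuit and a hyperplane. Change the values of
$\chi$ on these sets from zero to
\[
\chi(T,a_1,b_1)=\chi(T,a_p,b_p)=+,\qquad \chi(T,a_i,b_i)=-\quad(1<i<p).
\]

The result is again a chirotope. Its support is the set of bases of a matroid,
obtained by relaxing circuit-hyperplanes. Consider a three-term
Grassmann-Pl\"ucker relation in which $L_i$ occurs. The four sets in the other two
terms arise from $L_i$ by exchanging one element for an element outside $L_i$. They
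are therefore bases of the original configuration, and their values are unchanged.
The two terms had opposite signs, because the term containing $L_i$ was zero. So
the relation still holds, and the claim follows from the three-term
criterion~\cite[Theorem 3.6.2]{om}.

Let $M$ be the new oriented matroid. The deletion $M\setminus T$ is unchanged, and
$T$ is a coline. The contraction $M/T$ orders the vertices by $\varphi$, with ties
broken by the chosen signs. Thus $\omega=(M,T)$ is proper, with source $a_1$ and
sink $b_p$. The only arcs from a vertex $a_i$ to a vertex $b_j$ are $(a_1,b_1)$ and
$(a_p,b_p)$. Hence $b_1$, $a_p$ and the $d-p$ apexes form a separator.
\end{Proof}

\begin{Proof}[Proof of Theorem~\ref{thm:star}]
(i) Put $d=r-1$. Since $|T|\ge r-2$, the shelling digraph has $N\le n-r+2$ vertices.
Lemma~\ref{lem:lower} gives $\kappa\ge2$ and $\kappa\ge\min\{r-1,3r-2-n\}$. This
proves the first claim and the lower bound in the second.

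For $2r-1\le n\le3r-4$, Lemma~\ref{lem:prism} with $p=n-2r+3$ attains the bound. For
larger $n$, take $p=d$ and add to $T$ elements parallel to one of its members. This
does not change the shelling digraph.

(ii) Part (i) gives a non-HK* oriented matroid of rank $4$ on $8$ elements, as does
\cite{FMO}. Add $r-4$ coloops and $n-r-4$ parallel elements. The result has the
example as a minor, so it is non-HK*.

Conversely, suppose that $r\le3$ or $n\le r+3$. Both conditions pass to minors. In
the first case every shelling digraph has dimension $d\le2$. In the second it has
$N\le5$ vertices, so $d\le2$ or $2d+2-N\ge d$. The case $d\le1$ is immediate, and
Lemma~\ref{lem:lower} gives $\kappa\ge d$ in the remaining cases.
\end{Proof}

\section{Concluding remarks}

We have shown that the Holt-Klee theorem follows from the oriented matroid axioms
together with the absence of directed cycles. For the dual property, we have
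determined the exact extent of its failure for every rank and size.

We have not settled whether every oriented matroid is HK. By Theorem~\ref{thm:sep}
and~\cite{Mor}, a non-HK program would have rank at least six, and each of its
separators of size less than $d$ would have two vertices on a common closed
directed walk. The missing step is precise. Our proof shows that a strong component
with one vertex of the separator costs at most one power of $w$. It would suffice to
show, in the same sense, that a component with $k$ such vertices costs at most $k$
powers, and at most $k-1$ if it is the last component meeting the separator. We
leave this as an open problem.

\begin{thebibliography}{9}

\bibitem{om}
A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M. Ziegler.
\emph{Oriented Matroids}. Second edition, Cambridge University Press, 1999.

\bibitem{FGT}
S.~Felsner, B.~G\"artner and F.~Tschirschnitz.
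Grid orientations, $(d,d+2)$-polytopes, and arrangements of pseudolines.
\emph{Discrete Comput. Geom.}, 34:411--437, 2005.

\bibitem{FMO}
K.~Fukuda, S.~Moriyama and Y.~Okamoto.
The Holt-Klee condition for oriented matroids.
\emph{European J. Combin.}, 30:1854--1867, 2009. arXiv:math/0612073.

\bibitem{HK}
F.~Holt and V.~Klee.
A proof of the strict monotone 4-step conjecture.
In \emph{Advances in Discrete and Computational Geometry}, Contemp. Math. 223,
pages 201--216. American Mathematical Society, 1999.

\bibitem{KS}
M.~Kashiwara and P.~Schapira.
\emph{Sheaves on Manifolds}. Springer, 1990.

\bibitem{Mat}
J.~Matou\v{s}ek.
\emph{Using the Borsuk-Ulam Theorem}. Springer, 2003.

\bibitem{Mor}
W.~D. Morris, Jr.
On the Holt-Klee property for oriented matroid programming.
arXiv:2109.15116, 2021.

\end{thebibliography}

\end{document}
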